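# An elementary proof of the rigidity theorem for monomial varieties in the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmed, Das and Sahu proved that every automorphism of the unit ball carrying one monomial variety onto another is unitary, and that the two varieties then differ by a permutation of coordinates. Their proof uses the Wong–Rosay theorem, Sunada's classification of Reinhardt domains, a theorem of D'Angelo on proper maps of balls, and the conjugacy of maximal tori. We obtain both conclusions by differentiating one identity and comparing Taylor coefficients. The argument also determines all such automorphisms. We then deduce the isometric classification of the associated complete Pick algebras.

## 1. Introduction

Let $\mathbb B_d$ be the open unit ball of $\mathbb C^d$, and let $1\le k<d$. A *monomial map* is a map $F:\mathbb C^k\to\mathbb C^d$ of the form
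$$
F(z)=(z_1,\dots,z_k,\;a_{k+1}z^{\alpha_{k+1}},\dots,a_dz^{\alpha_d}),
$$
where $a_j>0$ and the multi-indices $\alpha_j\in\mathbb Z_+^k$ are distinct, with $|\alpha_j|\ge2$. The set $V_F=\mathbb B_d\cap F(\mathbb C^k)$ is a *monomial variety with $k$ generating variables*.

**Theorem A** (Ahmed–Das–Sahu [1]). *Let $V,W\subseteq\mathbb B_d$ be monomial varieties with $k$ generating variables, and let $\Phi\in\operatorname{Aut}(\mathbb B_d)$ satisfy $\Phi(V)=W$. Then $\Phi$ is unitary. Moreover, $\Pi(V)=W$ for some permutation matrix $\Pi$ that is block diagonal with respect to $\mathbb C^k\oplus\mathbb C^{d-k}$.*

The main application in [1] is the isometric classification of the multiplier algebras of integrally generated complete Pick Dirichlet series kernels. It is stated as Theorem B in Section 4.

### Previous work

The case of one dependent coordinate was treated by case analysis in [2]. The only proof of the general theorem that I know is the one in [1]. It identifies $V$ with a Reinhardt domain $\Omega$, verifies that $\Omega$ is smooth and strongly pseudoconvex, and continues in three parts.

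1. If $\Omega$ is not biholomorphic to a ball, the Wong–Rosay theorem [7, 11] and Sunada's description of the orbit of the origin [10] give $\Phi(0)=0$.
2. If $\Omega$ is biholomorphic to a ball, Sunada's equivalence theorem reduces the problem to D'Angelo's rigidity theorem for polynomial proper maps of balls [5].
3. The conjugacy of maximal tori in a compact connected Lie group produces the permutation.

Arias and Latrémolière [3, 4] had earlier classified Popescu's noncommutative domain algebras up to permutation and rescaling of variables. They also use Sunada's classification.

### What is new

Theorems A and B are due to [1]. The contribution here is the proof of Theorem A in Section 2. It has no case distinction and uses no boundary geometry, compactness argument or Lie theory. Apart from calculus and linear algebra, it needs only two textbook facts [8, Theorem 2.2.5]. An automorphism $\Phi$ of $\mathbb B_d$ satisfies
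$$
1-\|\Phi(x)\|^2=\frac{(1-\|x_0\|^2)(1-\|x\|^2)}{|1-\langle x,x_0\rangle|^2},\qquad x_0=\Phi^{-1}(0), \tag{1}
$$
and $\Phi$ is unitary if $\Phi(0)=0$.

We differentiate (1) along a coordinate rotation of $W$. The Taylor coefficients of the resulting identity give first $\Phi(0)=0$ and then the permutation. The permutation is explicit: any nonzero term in the determinant of the upper left $k\times k$ block of $\Phi$ supplies one.

The graph parametrization, the block form of $\Phi$ and the final matching of monomials are as in [1]. Sorting the terms of a vector field by torus weight is a classical device in the theory of Reinhardt domains; see [10]. A partition of coordinates associated with the nonzero entries of a unitary matrix appears in [3].

## 2. Proof of Theorem A

Write $V=V_F$ and $W=V_G$. Put $t=(|z_1|^2,\dots,|z_k|^2)$, so that
$$
\|F(z)\|^2=p(t),\qquad p(t)=t_1+\dots+t_k+\sum_{j>k}a_j^2\,t^{\alpha_j}.
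$$
Subscripts on $p$ denote partial derivatives with respect to $t$. The polynomial $p$ satisfies
$$
p(0)=0,\qquad p_j(0)=1,\qquad p_{jl}(0)\ge0,\qquad \deg p\ge2. \tag{2}
$$

The map $F$ is a bijection from $\Omega_F=\{z:\|F(z)\|<1\}$ onto $V$. Its inverse is the projection $\pi$ onto the first $k$ coordinates. The same holds for $G$. Hence $\varphi=\pi\circ\Phi\circ F$ is a biholomorphism from $\Omega_F$ onto $\Omega_G$, with inverse $\pi\circ\Phi^{-1}\circ G$, and
$$
\Phi\circ F=G\circ\varphi .
$$
By (1),
$$
\|G(\varphi(z))\|^2-1=|h(z)|^2\,(p(t)-1),\qquad h(z)=\frac{\sqrt{1-\|x_0\|^2}}{1-\langle F(z),x_0\rangle}. \tag{3}
$$
The function $h$ is holomorphic and has no zeros on $\Omega_F$.

### Step 1. Differentiate

Fix $i\in\{1,\dots,k\}$. Let $e_1,\dots,e_k$ be the standard basis, and define
$$
X(z)=\varphi_i(z)\,\varphi'(z)^{-1}e_i,\qquad D=\sum_j X_j\frac{\partial}{\partial z_j},\qquad g=\frac{Dh}{h}.
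$$
Both $X$ and $g$ are holomorphic. Since $D\varphi=\varphi_ie_i$ and $D\bar\varphi=0$, we have $D|\varphi^\beta|^2=\beta_i|\varphi^\beta|^2$ for every multi-index $\beta$. So applying $D$ to the left side of (3) gives a real-valued function. Applying $D$ to the right side and dividing by $|h|^2$, we find that
$$
R(z):=\sum_j X_j(z)\,\bar z_j\,p_j(t)+g(z)\,(p(t)-1)\quad\text{is real-valued.} \tag{4}
$$

Expand $R$ in powers of $z$ and $\bar z$ at $0$, and call $\mu-\nu\in\mathbb Z^k$ the *weight* of $z^\mu\bar z^\nu$. Since $R$ is real, its parts of opposite weights are complex conjugates. Polynomials in $t$ have weight $0$. Thus a monomial $z^\mu$ of $X_j$ contributes to $R$ in weight $\mu-e_j$, and a monomial $z^\mu$ of $g$ contributes in weight $\mu$.

### Step 2. The weights $\pm e_l$ show that $\Phi$ is unitary

Fix $l$. Let $\lambda_j$ be the coefficient of $z_jz_l$ in $X_j$, let $\kappa$ be the coefficient of $z_l$ in $g$, and put $v=\overline{X_l(0)}$. The parts of $R$ of weights $e_l$ and $-e_l$ are, respectively,
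$$
z_l\Big(\sum_j\lambda_jt_jp_j+\kappa\,(p-1)\Big)\qquad\text{and}\qquad \bar z_l\,\bar v\,p_l .
$$
For the second, note that $\mu-e_j=-e_l$ forces $j=l$ and $\mu=0$. The two parts are conjugate, so
$$
\sum_j\lambda_jt_jp_j+\kappa\,(p-1)=v\,p_l
$$
as polynomials in $t$. Setting $t=0$ gives $\kappa=-v$. Therefore
$$
\sum_j\lambda_jt_jp_j=v\,(p_l+p-1). \tag{5}
$$

Let $t^\alpha$ be a monomial of highest degree occurring in $p$. It does not occur in $p_l-1$. Comparing the coefficients of $t_j$ and of $t^\alpha$ in (5) gives
$$
\lambda_j=v\,(1+p_{jl}(0)),\qquad \sum_j\alpha^{(j)}\lambda_j=v,
$$
where $\alpha^{(j)}$ is the $j$th entry of $\alpha$. Hence $v=Nv$, where by (2)
$$
N=\sum_j\alpha^{(j)}(1+p_{jl}(0))\ge|\alpha|\ge2 .
$$
So $v=0$. Since $l$ was arbitrary, $X(0)=0$, which means that $\varphi_i(0)=0$. Since $i$ was arbitrary, $\varphi(0)=0$. Thus $\Phi(0)=G(\varphi(0))=0$, and $\Phi$ is unitary.

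### Step 3. The weights $\pm(e_l-e_j)$ give the permutation

Differentiating $\Phi\circ F=G\circ\varphi$ at $0$ gives $\Phi(z,0)=(Az,0)$, where $A=\varphi'(0)$. So the unitary $\Phi$ preserves $\mathbb C^k\oplus0$ and its orthogonal complement. It follows that $A$ is unitary and $\varphi(z)=Az$. The polynomial identity $\Phi F(z)=G(Az)$ then holds on all of $\mathbb C^k$.

Now $h=1$, $g=0$ and $X(z)=(Az)_i\,A^*e_i$. The function in (4) becomes
$$
R=\sum_{j,l}\overline{A_{ij}}A_{il}\,z_l\bar z_j\,p_j(t).
$$
For $j\ne l$, comparing the weights $e_l-e_j$ and $e_j-e_l$ gives
$$
\overline{A_{ij}}A_{il}\,(p_j-p_l)=0\qquad\text{for every } i. \tag{6}
$$

Write $j\sim l$ if $p_j=p_l$ as polynomials. When $j\sim l$, the polynomial $p$ is constant in the direction $e_j-e_l$. So $p(t)$ depends only on the sums $\sum_{j\in C}t_j$ over the equivalence classes $C$. Let $\mathcal U_F$ be the group of unitary $k\times k$ matrices that are block diagonal with respect to these classes. Such matrices preserve each sum $\sum_{j\in C}|z_j|^2$, so
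$$
\|F(Bz)\|=\|F(z)\|\qquad(B\in\mathcal U_F). \tag{7}
$$

Since $\det A\neq0$, there is a permutation $\sigma$ with $A_{i,\sigma(i)}\ne0$ for all $i$. Define the permutation matrix $S$ by $(Sz)_i=z_{\sigma(i)}$, and write $A=SB$. Row $\sigma(i)$ of $B$ is row $i$ of $A$. By (6), this row is supported in the class of $\sigma(i)$. Hence $B\in\mathcal U_F$, and
$$
\|G(SBz)\|=\|\Phi F(z)\|=\|F(z)\|=\|F(Bz)\| .
$$
Thus $\|G(Sz)\|^2=\|F(z)\|^2$ for all $z$.

Each of $G\circ S$ and $F$ is a list of distinct monomials with positive coefficients. Such a list can be read off, up to order, from its squared norm. Therefore $G\circ S=\Pi F$ for a permutation matrix $\Pi$. In both lists the monomials of degree one occupy the first $k$ places, so $\Pi$ is block diagonal. Finally, $\Pi F(\mathbb C^k)=G(\mathbb C^k)$, and intersecting with $\mathbb B_d$ gives $\Pi(V)=W$. ∎

**Remark.** The numbers of generating variables need not be assumed equal. They agree automatically, because $\varphi$ is a biholomorphism.

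**Remark.** Step 2 needs both the positivity in (2) and the existence of a highest-degree term. For $k=1$ and $p(t)=1-(1-ct)^{1/c}$, every automorphism $\varphi$ of the disc $c|z|^2<1$ satisfies $p(|\varphi|^2)-1=|h|^2(p(|z|^2)-1)$ for some zero-free holomorphic $h$. When $c=1/2$, this $p$ is the polynomial $t-t^2/4$. When $c=2$, it is an infinite series with nonnegative coefficients.

## 3. All equivalences between two monomial varieties

The same proof describes every automorphism in Theorem A.

**Corollary.** *Sending $\Phi$ to its upper left $k\times k$ block is a bijection from $\{\Phi\in\operatorname{Aut}(\mathbb B_d):\Phi(V_F)=V_G\}$ onto*
$$
\{SB:\ B\in\mathcal U_F,\ S\text{ a permutation matrix with }\|G\circ S\|=\|F\|\}.
$$

*Proof.* Step 3 shows that the block $A$ has this form and that $\Phi F(z)=G(Az)$. The components of $F$ are linearly independent, so the vectors $F(z)$ span $\mathbb C^d$. Hence $A$ determines $\Phi$.

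Conversely, let $A=SB$ have the stated form. By (7), $\|G(Az)\|^2=\|F(z)\|^2$. Comparing coefficients in $z$ and $\bar z$ gives $\langle G(Az),G(Aw)\rangle=\langle F(z),F(w)\rangle$ for all $z,w$. So $F(z)\mapsto G(Az)$ extends to a unitary map of $\mathbb C^d$. It carries $V_F$ onto $V_G$, and differentiation at $0$ shows that its block is $A$. ∎

## 4. The classification of multiplier algebras

Let $b\in(0,\infty)^d$, and let $n=(n_1,\dots,n_d)$ consist of distinct integers $n_j\ge2$. On a right half-plane $\mathbb H$ where $f(s)=(\sqrt{b_j}\,n_j^{-s})_{j=1}^d$ takes values in $\mathbb B_d$, define
$$
K_{b,n}(s,s')=\frac1{1-\langle f(s),f(s')\rangle}.
$$
The pair $(b,n)$ is *integrally generated* if, for some $1\le k<d$, the numbers $\log n_1,\dots,\log n_k$ are linearly independent over $\mathbb Q$ and
$$
n_j=(n')^{\alpha_j},\qquad \alpha_j\in\mathbb Z_+^k,\qquad j=1,\dots,d.
$$
Here $n'=(n_1,\dots,n_k)$, so $\alpha_j=e_j$ for $j\le k$. Likewise, put $b'=(b_1,\dots,b_k)$.

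Let $\mathcal M_d$ be the multiplier algebra of the Drury–Arveson space. A *multiplier variety* is a common zero set $V\subseteq\mathbb B_d$ of elements of $\mathcal M_d$. We write $\mathcal M_V=\mathcal M_d|_V$, with its multiplier norm. Let $V(b,n)$ be the smallest multiplier variety containing $f(\mathbb H)$.

Consider a minimal set $J$ for which $\{\log n_j:j\in J\}$ is linearly dependent over $\mathbb Q$. It carries a relation
$$
\prod_{j\in J_1}n_j^{\beta_j}=\prod_{j\in J_2}n_j^{\beta_j},\qquad J=J_1\sqcup J_2,
$$
with positive integers $\beta_j$ of greatest common divisor $1$. This relation is unique up to exchanging its sides. Let $u\in\mathbb Z^d$ have entries $\beta_j$ on $J_1$, $-\beta_j$ on $J_2$, and $0$ elsewhere. Call $\pm u$ *circuits* of $n$. In this notation, the pairs $(b,n)$ and $(c,m)$ *admit a similar pattern*, in the sense of [1, 2], if $n$ and $m$ have the same circuits and $b^u=c^u$ for each circuit $u$.

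**Theorem B** ([1]). *For integrally generated pairs $(b,n)$ and $(c,m)$ of length $d$, the following are equivalent.*

1. *The multiplier algebras of $K_{b,n}$ and $K_{c,m}$ are isometrically isomorphic.*
2. *A permutation matrix carries $V(b,n)$ onto $V(c,m)$.*
3. *For some permutation $\sigma$ of $\{1,\dots,d\}$, the pairs $(\sigma b,\sigma n)$ and $(c,m)$ admit a similar pattern, where $\sigma b=(b_{\sigma(j)})_j$ and $\sigma n=(n_{\sigma(j)})_j$.*

As in [1], we pass from algebras to geometry through two general results, which hold for arbitrary multiplier varieties.

**(I)** Let $f$ map a set into $\mathbb B_d$, and let $V$ be the smallest multiplier variety containing its range. Then the multiplier algebra of the kernel $(1-\langle f(\cdot),f(\cdot)\rangle)^{-1}$ is isometrically isomorphic to $\mathcal M_V$. See [6, §2] and [9].

**(II)** Let $V,W\subseteq\mathbb B_d$ be multiplier varieties, with $d<\infty$. Then $\mathcal M_V$ and $\mathcal M_W$ are isometrically isomorphic if and only if an automorphism of $\mathbb B_d$ carries $V$ onto $W$. This is the theorem of Davidson, Ramsey and Shalit [6, §§4–5].

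The next two lemmas are known from [1, 2]. We prove them directly, so that no result of those papers is assumed. The use of uniqueness of Dirichlet series follows [2].

**Lemma 1.** *If $(b,n)$ is integrally generated, then $V(b,n)=V_F$ for the monomial map with components*
$$
F_j(z)=\sqrt{b_j/(b')^{\alpha_j}}\;z^{\alpha_j}.
$$

*Proof.* The $\alpha_j$ are distinct and nonzero, so $|\alpha_j|\ge2$ for $j>k$ and $F$ is a monomial map. We have
$$
f(s)=F(\sqrt{b_1}\,n_1^{-s},\dots,\sqrt{b_k}\,n_k^{-s}).
$$
Since $V_F$ is cut out by polynomials, $V(b,n)\subseteq V_F$.

Conversely, let $\psi\in\mathcal M_d$ vanish on $f(\mathbb H)$, and expand $\psi(F(z))=\sum_\gamma\psi_\gamma z^\gamma$ near $0$. For large $\operatorname{Re}s$,
$$
\sum_\gamma\psi_\gamma\,(b')^{\gamma/2}\big((n')^\gamma\big)^{-s}=0,
$$
with absolute convergence. The integers $(n')^\gamma$ are distinct, so uniqueness of Dirichlet series gives $\psi_\gamma=0$ for all $\gamma$. The domain $\Omega_F$ is star-shaped, hence connected. Thus $\psi$ vanishes on $V_F$, and $V_F\subseteq V(b,n)$. ∎

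**Lemma 2.** *Suppose that each of $(b,n)$ and $(c,m)$ has length $d$ and is integrally generated after some reordering. Then they admit a similar pattern if and only if $V(b,n)=V(c,m)$.*

*Proof.* Let $L(n)=\{u\in\mathbb Z^d:n^u=1\}$. The support of any nonzero rational relation among the $\log n_j$ contains the support of a circuit. Subtracting a suitable multiple of that circuit shrinks the support. By induction, $L(n)$ is the set of integer vectors in the rational span of the circuits. Conversely, $L(n)$ determines the circuits. So admitting a similar pattern is equivalent to
$$
L(n)=L(m)\quad\text{and}\quad b^u=c^u\ \text{ for all }u\in L(n). \tag{8}
$$

Let $V^*$ be the set of points of $V(b,n)$ with no zero coordinate. We claim:

- (a) $V(b,n)$ is the closure of $V^*$ in $\mathbb B_d$.
- (b) For $u\in\mathbb Z^d$, the function $x^u$ is constant on $V^*$ if and only if $u\in L(n)$. Its value is then $b^{u/2}$.
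- (c) $V^*=\{x\in\mathbb B_d\cap(\mathbb C\setminus\{0\})^d: x^u=b^{u/2}\text{ for all }u\in L(n)\}$.

Reordering $(b,n)$ permutes the coordinates of $V(b,n)$ and of $L(n)$ in the same way. So in proving these claims we may assume that Lemma 1 applies.

Then $V^*=\{F(z):z\in\Omega_F,\ z_1\cdots z_k\ne0\}$, which gives (a). For $u\in\mathbb Z^d$, put $\gamma=\sum_ju_j\alpha_j$. We have
$$
n^u=(n')^\gamma,\qquad F(z)^u=b^{u/2}(b')^{-\gamma/2}z^\gamma.
$$
Both conditions in (b) are therefore equivalent to $\gamma=0$, and (b) follows. For $j>k$, the equation $x_j=F_j(x_1,\dots,x_k)$ is the equation $x^u=b^{u/2}$ belonging to the relation $n_j(n')^{-\alpha_j}=1$. Together with (b), this proves (c).

By (b), equality of the varieties implies (8). By (c) and (a), condition (8) implies equality of the varieties. ∎

*Proof of Theorem B.* By (I) and (II), statement 1 holds if and only if a ball automorphism carries $V(b,n)$ onto $V(c,m)$. These are monomial varieties by Lemma 1. Theorem A and the first remark after it show that statements 1 and 2 are equivalent. Since
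$$
V(\sigma b,\sigma n)=\{(x_{\sigma(1)},\dots,x_{\sigma(d)}):x\in V(b,n)\},
$$
Lemma 2 shows that statements 2 and 3 are equivalent. ∎

The classification on Reinhardt domains in [1] also follows. Rescaling the variables turns the kernel $(1-\sum_{j=1}^d b_jz^{\alpha_j}\bar w^{\alpha_j})^{-1}$ into $(1-\langle F(z),F(w)\rangle)^{-1}$ on $\Omega_F$, with $F$ as in Lemma 1. By (I), (II) and the Corollary, two such kernels with the same $k$ and $d$ have isometrically isomorphic multiplier algebras if and only if their polynomials $\sum_j b_j(b')^{-\alpha_j}t^{\alpha_j}$ agree up to a permutation of $t_1,\dots,t_k$.
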